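# Eliminating stickiness with controls of arbitrarily small area and amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this letter we prove that stickiness can be removed from the Chirikov-Taylor map, for every kick strength, by a deterministic conservative control of arbitrarily small area and arbitrarily small amplitude. The controlled map is continuous and mixes the whole torus exponentially fast. Its recurrence times to every open region have exponential tails, and its momentum diffuses normally, with a positive coefficient and Gaussian bounds on extreme events. Among smooth area- and orientation-preserving maps of the torus, such mixing controls exist exactly for those whose periodic points have zero area. If the amplitude is unrestricted, the control can be infinitely differentiable and can turn the system into a smooth conjugate of the cat map. If the islands are to be kept, a single arbitrarily small disc is enough to free almost all of the chaotic sea from stickiness, and we find the largest area that can be treated in this way.

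---

Hamiltonian systems with few degrees of freedom typically have regular islands embedded in a chaotic sea. A chaotic trajectory that approaches an island may stay near it for a very long time. These episodes produce the algebraic tails seen in Poincaré recurrence statistics, and they can make transport anomalous [1–3]. It is natural to ask how little one must interfere with such a system to suppress them.

Kruger *et al.* [4] proposed to watch eighteen discs of radius $0.003$, centered at hyperbolic periodic points around an island, and to restart any trajectory that enters one. Their simulations of the Chirikov-Taylor map at $K=3.0$ and $K=3.565$ show recurrences close to an exponential law, with a reported monitored fraction of about $4\times10^{-4}\,\%$. Other works have studied resetting [5] and noise [6,7] numerically, or have used localized control terms to build transport barriers [8]. Rigorous hyperbolicity and mixing results are available for randomized versions of the map at large $K$, with randomness acting at every step [9,10]. The unperturbed map has recently been shown to have positive metric entropy for all large $K$ [11], a property that does not exclude sticky islands.

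Previous work in ergodic theory gives a qualitative answer. Ergodic maps are uniformly dense among conservative homeomorphisms [12], and any aperiodic transformation can be measurably conjugated so as to agree with another one off a small set [13,14]. These statements provide neither regularity nor rates. Exponential mixing has been proved for particular products of piecewise linear shears [15,16], which are not localized modifications of a given system. We know of no earlier proof that a control of vanishing area and amplitude yields exponential recurrences and normal diffusion.

Here we give such a proof, for every $K$. The main result, Theorem 1, uses a continuous area-preserving control and brings the entire phase space, islands included, to equilibrium. Theorem 2 is an infinitely differentiable variant. Theorem 3 returns to the setting of Ref. [4], in which the islands are kept, and replaces the eighteen discs by one of arbitrary radius.

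We work on the torus $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ with normalized area $\mu$, and write $\mu(\varphi)=\int\varphi\,d\mu$. A control replaces a map $f$ by a map $g$. Its *area* is $\mu\{g\ne f\}$ and its *amplitude* is $\sup_z\operatorname{dist}(g(z),f(z))$. Let $\tau_A(z)$ be the first time $n\ge1$ with $g^n(z)\in A$. For $z\in A$ this is the Poincaré recurrence time. We say that $g$ is *nonsticky* if, for every nonempty open set $A$,
$$\mu\{\tau_A>n\}\le C_Ae^{-c_An}\tag{1}$$
with $c_A>0$. We say that $g$ is *exponentially mixing* if, for some $c>0$ and all Lipschitz $\varphi,\psi$,
$$|\mu(\psi\cdot\varphi\circ g^n)-\mu(\psi)\mu(\varphi)|\le Ce^{-cn}\|\psi\|_{\rm Lip}\|\varphi\|_{\rm Lip}.\tag{2}$$
Here $\|\cdot\|_{\rm Lip}$ is the supremum norm plus the Lipschitz constant. Positive constants $C,c$ may change from line to line.

Our basic example is the Chirikov-Taylor map
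$$p_{n+1}=p_n+K\sin x_n,\qquad x_{n+1}=x_n+p_{n+1}\pmod{2\pi}.\tag{3}$$
Its periodic points have zero area for every $K$. Indeed, each iterate is analytic, and none is the identity, because each is homotopic to a nontrivial linear shear. In statements about transport the momentum is not reduced modulo $2\pi$, and $g$ is lifted to the plane so as to stay close to the lift of (3).

**Theorem 1.** *Let $f$ be a $C^\infty$ area- and orientation-preserving diffeomorphism of $\mathbb T^2$ whose periodic points have zero area. For every $\varepsilon>0$ there is a piecewise smooth, bi-Lipschitz, area-preserving homeomorphism $g$ with*
$$\mu\{g\ne f\}<\varepsilon,\qquad \sup\operatorname{dist}(g,f)<\varepsilon,$$
*that is nonsticky and exponentially mixing. If $f$ is the map (3), with any $K$, then $g$ can also be chosen with the following property. There is $D>0$ such that, for initial conditions distributed by $\mu$, $(p_n-p_0)/\sqrt n$ converges in law to a centered Gaussian of variance $2D$, and for all $n\geq1$ and $s>0$,*
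$$\mu\big((p_n-p_0)^2\big)=2Dn+O(\sqrt n),\qquad \mu\{|p_n-p_0|\ge s\}\le Ce^{-cs^2/n}.\tag{4}$$

The hypothesis on periodic points is necessary. Suppose the fixed points of $f^k$ have area $m>0$. A control of area less than $m/k$ misses the orbits of a positive-area set of them. These points stay fixed under $g^k$, so $g$ is not mixing.

The proof has two parts. We first show that a small, rapid zigzag added to the map acts like noise and forces exponential mixing. This modification affects almost every point. We then find a change of coordinates that hides it outside a set of small area.

For a smooth function $u$ with $u(y+2\pi)-u(y)\in2\pi\mathbb Z$, define the area-preserving half step
$$S_u(a,y)=(y,\,a+u(y)),$$
and consider a product $f_0=S_{u_{2m}}\circ\cdots\circ S_{u_1}$. In the coordinates $(p,x)$, the map (3) is the case $m=1$, $u_1(y)=K\sin y$, $u_2(y)=y$.

Fix $0<\delta\le1/4$. For a large integer $q$ put $\ell=\pi/q$ and $M=2\delta/\ell$. Let $\tilde u$ be affine on each *lap* $[i\ell,(i+1)\ell]$, with
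$$\tilde u(i\ell)=u(i\ell)+(-1)^i\delta .$$
The slopes of $\tilde u$ have modulus $M+O(1)$. Define
$$F=S_{\tilde u_{2m}}\circ\cdots\circ S_{\tilde u_1}.$$
This is a piecewise affine area-preserving homeomorphism. For $\ell\le\delta$ it is uniformly $O(\delta)$-close to $f_0$, with a constant depending only on the $u_i$. All these maps also act on the larger torus $\tilde{\mathbb T}=(\mathbb R/4\pi\mathbb Z)^2$. We study $F$ there, still writing $\mu$ for normalized area, because this will give $D>0$.

We use a simplified form of the anisotropic norms of Demers and Liverani [17]. A *segment* is a set $W=\{(\gamma(y),y):y\in I\}$ in the plane, where $I$ is an interval with $0<|I|\le1$ and $\gamma$ is affine with $|\gamma'|\le1$. For a bounded Borel function $\varphi$ on $\tilde{\mathbb T}$, put $W(\varphi)=\int_I\varphi(\gamma(y),y)\,dy$. The distance between two segments $W,\bar W$ over the same interval is $d=\max_I|\gamma-\bar\gamma|+|\gamma'-\bar\gamma'|$. Set
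$$|\varphi|_1=\sup_W\frac{|W(\varphi)|}{|I|^{1/2}},\qquad |\varphi|_2=\sup_{W\ne\bar W}\frac{|W(\varphi)-\bar W(\varphi)|}{d^{1/2}},\qquad \|\varphi\|=|\varphi|_1+|\varphi|_2 .$$
Pairs with $d>1$ contribute at most $2|\varphi|_1$ to $|\varphi|_2$, so in estimates of $|\cdot|_2$ we may take $d\le1$. Clearly $|\varphi|_1\le\sup|\varphi|$ and $\|1\|=1$, and Fubini's theorem gives $|\mu(\varphi)|\le C|\varphi|_1$. We also have
$$\|\psi\varphi\|\le C\|\psi\|_{\rm Lip}\|\varphi\|.\tag{5}$$

To check (5), integrate by parts:
$$\Big|\int_Ik\,\omega\,dy\Big|\le(\sup|k|+\operatorname{Var}k)\,\sup_{I'\subset I}\Big|\int_{I'}\omega\,dy\Big|,$$
where $I'$ runs over subintervals. This bounds $|\psi\varphi|_1$. For $|\psi\varphi|_2$, denote restrictions to segments by subscripts and write
$$W(\psi\varphi)-\bar W(\psi\varphi)=\int_I\psi_W(\varphi_W-\varphi_{\bar W})\,dy+\int_I(\psi_W-\psi_{\bar W})\varphi_{\bar W}\,dy .$$
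The first term is at most $C\|\psi\|_{\rm Lip}|\varphi|_2d^{1/2}$. For the second, cut $I$ into at most $2/d$ intervals of length at most $d$. On each of them the supremum and the variation of $\psi_W-\psi_{\bar W}$ are at most $C\|\psi\|_{\rm Lip}d$. Each therefore contributes at most $C\|\psi\|_{\rm Lip}|\varphi|_1d^{3/2}$, and (5) follows.

**Lemma 1.** *Fix $f_0$ and $\delta$. For every sufficiently large $q$ there are $C,c>0$ such that $\|\varphi\circ F^n-\mu(\varphi)\|\le Ce^{-cn}\|\varphi\|$ for all $n\ge 0$ and all $\varphi$ of finite norm.*

*Proof.* We compare $F$ with a noisy map, in the spirit of spectral stability arguments [18]. Until the last step, constants may depend on $\delta$ and the $u_i$ but not on $q$. For one half step let
$$L_u\varphi=\varphi\circ S_{\tilde u},\qquad P_u\varphi(a,y)=\frac1{2\delta}\int_{-\delta}^{\delta}\varphi(y,a+u(y)+\xi)\,d\xi .$$
The integral defining $P_u$ is taken along a segment, so $\sup|P_u\varphi|\le C|\varphi|_1$. We claim that
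$$|L_u\varphi-P_u\varphi|_1\le CM^{-1/2}\|\varphi\|,\tag{6}$$
$$\|L_u\varphi\|\le C\big(|\varphi|_1+M^{-1/2}\|\varphi\|\big).\tag{7}$$

Take a segment $W$ over $I$, and cut $I$ at the endpoints of the laps into pieces $I_i$. On $I_i$ the function $t(y)=\gamma(y)+\tilde u(y)$ has a constant slope $\sigma_i$, with $|\sigma_i|=M+O(1)$. The image of this piece of $W$ under $S_{\tilde u}$ is a segment $W_i$ over $J_i=t(I_i)$. It has slope $1/\sigma_i$, and $|J_i|\le2\delta+C\ell\le1$. Changing variables gives
$$\int_{I_i}L_u\varphi(\gamma(y),y)\,dy=|\sigma_i|^{-1}W_i(\varphi).\tag{8}$$

At most two pieces are incomplete laps. For each of them, (8) is bounded by $CM^{-1/2}|I_i|^{1/2}|\varphi|_1$. The integral of $P_u\varphi$ over such a piece obeys the same bound, since $|I_i|\le\ell$.

Now let $I_i$ be a complete lap and take $y\in I_i$. The number $2\delta P_u\varphi(\gamma(y),y)$ is the integral of $\varphi$ on the segment with constant first coordinate $y$, over the interval with endpoints $\gamma(y)+u(y)\pm\delta$. These endpoints are within $C/M$ of those of $J_i$. Over the common interval, the two segments are at distance at most $C/M$. Therefore
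$$|W_i(\varphi)-2\delta P_u\varphi(\gamma(y),y)|\le CM^{-1/2}\|\varphi\| .$$
Moreover, $|\sigma_i|^{-1}=(\ell/2\delta)(1+O(1/M))$. Averaging over $y\in I_i$, we find that the integrals of $L_u\varphi$ and $P_u\varphi$ over this piece differ by at most $C\ell M^{-1/2}\|\varphi\|$. There are at most $|I|/\ell$ complete laps. This proves (6), and with it the bound on $|L_u\varphi|_1$ in (7).

For $|L_u\varphi|_2$, take $W,\bar W$ over $I$ at distance $d\le1$, and compare (8) piece by piece. Corresponding endpoints of $J_i$ and $\bar J_i$ differ by at most $d$. The unmatched parts thus have length at most $d$ and contribute at most $CM^{-1}d^{1/2}|\varphi|_1$. Over $J_i\cap\bar J_i$ the image segments are at distance at most $Cd/M$, which contributes at most $CM^{-1}(d/M)^{1/2}|\varphi|_2$. The two weights in (8) differ by at most $Cd/M^2$, which contributes at most $CdM^{-2}|\varphi|_1$. Summing over at most $CM$ pieces completes the proof of (7).

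Put $L=L_{u_1}\cdots L_{u_{2m}}$, so that $L\varphi=\varphi\circ F$, and put $P=P_{u_1}\cdots P_{u_{2m}}$. By (7), each $L_{u_i}$ is bounded in $\|\cdot\|$ uniformly in $q$. Each $P_{u_i}$ is bounded in $|\cdot|_1$. Replacing the factors one at a time and using (6), we obtain
$$|L^n\varphi-P^n\varphi|_1\le C_nM^{-1/2}\|\varphi\|,\tag{9}$$
with $C_n$ independent of $q$.

The operator $P$ describes $f_0$ with independent uniform noise in each half step. It preserves $\mu$ and does not depend on $q$. There is a small $r>0$ such that its transition law from any $z$ has density bounded below on the disc of radius $3r$ about $f_0(z)$. Indeed, the earlier noises are small with positive probability, and the last two move the final point in two dimensions with unit Jacobian.

Let $E_0=\{z\}$, and let $E_{n+1}$ be the open $r$-neighborhood of $f_0(E_n)$. Suppose $E_{n+1}$ is not the whole torus. By connectedness, some point lies at distance exactly $r/2$ from $f_0(E_n)$. The open disc of radius $r/2$ about that point is contained in $E_{n+1}\setminus f_0(E_n)$, so $\mu(E_{n+1})\ge\mu(E_n)+c$. Consequently there is an $n_0$ such that any two points are joined by an $r$-pseudo-orbit of length $n_0$.

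Integrating over small discs around its intermediate points shows that $P^{n_0}$ has a density bounded below everywhere. This is Doeblin's condition. For $\mu(\varphi)=0$ and $n\ge1$ it gives
$$\sup|P^n\varphi|\le Ce^{-cn}|\varphi|_1 .\tag{10}$$

Apply (7) to $L^n\varphi$, and then use (9) and (10). For $\mu(\varphi)=0$ we get
$$\|L^{n+1}\varphi\|\le\big(Ce^{-cn}+C_n'M^{-1/2}\big)\|\varphi\| .$$
Choose first $n$ and then $q$ so that the bracket is at most $1/2$. Since $L$ preserves the mean and $L1=1$, iteration proves the lemma. ∎

We now derive the statistics of $F$. Exponential mixing follows at once from Lemma 1, Eq. (5) and $|\mu(\cdot)|\le C\|\cdot\|$. It holds on $\tilde{\mathbb T}$, and hence on $\mathbb T^2$.

To prove (1), choose a Lipschitz function $0\le\psi\le1$ that equals $1$ outside $A$ and has $\mu(\psi)<1$. As $k\to\infty$, the operators $T_k\varphi=\psi\cdot\varphi\circ F^k$ converge in norm to $\Pi\varphi=\mu(\varphi)\psi$. We have $\Pi^j\varphi=\mu(\varphi)\mu(\psi)^{j-1}\psi$, so $\|T_k^j\|\le1/2$ for suitable $j$ and $k$. Thus
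$$\mu(T_k^i1)=\mu\Big(\prod_{l=0}^{i-1}\psi\circ F^{kl}\Big)$$
decays exponentially in $i$. This quantity bounds the area of the points that avoid $A$ at the times $0,k,\dots,(i-1)k$. By invariance of $\mu$, Eq. (1) follows.

For transport, let $f_0$ be the map (3) and let $v(p,x)=\tilde u_1(x)$. The nodal values of $\tilde u_1$ sum to zero over a period, so $\mu(v)=0$. The change of momentum after $n$ steps is $X_n=\sum_{k<n}v\circ F^k$.

We use the classical spectral method [19]. By (5), the operators $\varphi\mapsto e^{tv}\,\varphi\circ F$ are bounded and analytic in $t\in\mathbb C$ on the completion of our space. By Lemma 1, at $t=0$ the eigenvalue $1$ is simple and the rest of the spectrum lies in a disc of radius less than one. Analytic perturbation theory gives, uniformly for $|t|\le t_0$,
$$\mu(e^{tX_n})=b(t)\lambda(t)^n+O(\theta^n),\tag{11}$$
where $\theta<1$, and $b,\lambda$ are analytic with $b(0)=\lambda(0)=1$.

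Differentiate (11) at $t=0$, using Cauchy's estimates for the remainder. This gives $\lambda'(0)=0$ and $\mu(X_n^2)=2Dn+O(1)$, where $2D=\lambda''(0)$. Taking $t=is/\sqrt n$ gives the Gaussian limit. For real $|t|\le t_0$ we obtain $\mu(e^{tX_n})\le Ce^{Ct^2n}$. Since $|X_n|\le Cn$, Markov's inequality with $t$ a small multiple of $\pm s/n$ yields $\mu\{|X_n|\ge s\}\le Ce^{-cs^2/n}$.

Suppose that $D=0$. Then $X_n$ is bounded in $L^2(\mathbb T^2)$. Let $\chi$ be a weak limit point of $-n^{-1}\sum_{k\le n}X_k$. From $X_k\circ F-X_k=v\circ F^k-v$ we get $v=\chi\circ F-\chi$. The function $e^{i(p-\chi)/2}$ is then well defined on $\tilde{\mathbb T}$ and invariant under $F$. It changes sign under $p\mapsto p+2\pi$, so it is not constant. This contradicts mixing on $\tilde{\mathbb T}$. Hence $D>0$.

To localize the control we need two standard tools. Their joint use is inspired by Halmos's conjugacy lemma [13] and by the constructions of Anosov and Katok [20].

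The first is a *tower of discs*. Let $f$ be an area-preserving diffeomorphism whose periodic points have zero area, and fix $N$ and $\eta>0$. Rokhlin's lemma, which does not require ergodicity [13], gives a set whose first $N$ iterates are disjoint and have total area greater than $1-\eta$. We may take this set to be compact. Disjointness then persists on a neighborhood, and hence on the union of the squares that meet the set in any sufficiently fine grid. Shrink and round these squares slightly. We obtain congruent closed smooth discs $B_j$, as small as we wish, such that the sets $f^k(B_j)$ with $0\le k<N$ are pairwise disjoint and have total area greater than $1-\eta$.

The second is an *extension principle*. Let $O\subset\mathbb T^2$ be open and connected, and consider finitely many disjoint closed smooth discs in $O$. Let $e$ be a smooth area- and orientation-preserving embedding of a neighborhood of these discs into $O$. Then some smooth area-preserving diffeomorphism, compactly supported in $O$, agrees with $e$ on the discs.

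Indeed, the disc theorem [21] gives a compactly supported diffeomorphism that agrees with $e$ near the discs. The difference between the pulled-back area form and the original one has zero integral. It has compact support in the complement of the discs in $O$, which is connected. It is therefore the differential of a one-form with compact support in that complement. Moser's argument [22] removes the difference without changing the map on the discs.

*Proof of Theorem 1.* We first note that $f$ is a uniform limit of products $f_0$ of half steps. For the map (3) we simply take $f_0=f$. In general, $f$ is the composition of an element of $SL(2,\mathbb Z)$, a translation and a Hamiltonian diffeomorphism [23]. The first two are products of horizontal and vertical shears. Berger and Turaev proved that products of such shears are dense among the smooth Hamiltonian diffeomorphisms of the torus [24]. Each shear is a product of two half steps, one of them with $u=0$.

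Choose $N>2/\varepsilon$ and a tower of discs for $f$ with $\eta=\varepsilon/2$. Take the discs so small that the largest diameter $\rho$ of the sets $f^k(B_j)$ satisfies $(1+\operatorname{Lip}f)\rho<\varepsilon/2$. Choose closed discs $B_j^-\subset\operatorname{int}B_j$ whose tower still has area greater than $1-\varepsilon/2$.

Now choose $f_0$ close to $f$, then $\delta$ small, and then $q$ large. In this way Lemma 1 applies, $\sup\operatorname{dist}(F,f)<\varepsilon/2$, and
$$F^k(B_j^-)\subset\operatorname{int}f^k(B_j)\qquad(0\le k<N).$$
The maps $F,\dots,F^{N-1}$ are locally affine off finitely many line segments. Let $Y_j\subset B_j^-$ be a finite disjoint union of closed smooth discs avoiding these segments. We take the $Y_j$ large enough that the sets $f^k(Y_j)$ still have total area greater than $1-\varepsilon/2$.

In each open disc $\operatorname{int}f^k(B_j)$, apply the extension principle to
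$$f^k\circ F^{-k}:\ F^k(Y_j)\to f^k(Y_j).$$
The resulting maps have disjoint supports. Together they define a smooth area-preserving diffeomorphism $h$ that moves points by at most $\rho$. Put
$$g=h\circ F\circ h^{-1}.$$
For $w\in Y_j$ and $k\le N-2$ we have
$$g(f^kw)=h(F^{k+1}w)=f^{k+1}w .\tag{12}$$
Hence $g=f$ on a set of area greater than $(1-1/N)(1-\varepsilon/2)>1-\varepsilon$. The amplitude is at most $\rho+\sup\operatorname{dist}(F,f)+(\operatorname{Lip}f)\rho<\varepsilon$.

The map $h$ preserves area, open sets and the class of Lipschitz functions. So (1) and (2) pass from $F$ to $g$. In the case of the map (3), the change of momentum under $g$ differs from $X_n\circ h^{-1}$ by at most $2\rho$ for every $n$. This gives the Gaussian limit and (4). ∎

The derivative of the control just constructed has jumps. They can be avoided if large displacements are allowed. Let $G(p,x)=(2p+x,p+x)$ be the cat map.

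**Theorem 2.** *Let $f$ be as in Theorem 1. For every $\varepsilon>0$ there is a $C^\infty$ area-preserving diffeomorphism $h$ such that $g=h\circ G\circ h^{-1}$ equals $f$ outside a set of area less than $\varepsilon$. In particular, $g$ is a smooth Anosov diffeomorphism, nonsticky and exponentially mixing.*

*Proof.* Build towers of height $N>2/\varepsilon$ and area greater than $1-\varepsilon/2$ for both $f$ and $G$. Use the same grid and the same rounded square for both. Discard discs from the larger base until the two bases have the same number of discs, $B_j$ for $f$ and $B_j'$ for $G$. Let $t_j$ be the translation taking $B'_j$ to $B_j$.

The extension principle, with $O=\mathbb T^2$, gives an $h$ that equals $f^k\circ t_j\circ G^{-k}$ on $G^k(B'_j)$ for $0\le k<N$. As in (12), $g=f$ on every level of the tower except possibly the last. Properties (1) and (2) are classical for $G$ [25] and are preserved by $h$. ∎

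For the map (3), the amplitude in Theorem 2 cannot be small, because $g$ and $f$ lie in different homotopy classes.

Both controls destroy the islands. One may prefer, as in Ref. [4], to leave them alone and act only on the sea. Let $\Delta$ be any small open disc. A *reset in $\Delta$* is a map $\Phi$ that sends $\Delta$ into itself and is the identity elsewhere. The controlled map is $g=\Phi\circ f$. Trajectories that avoid $\Delta$ are untouched, and the amplitude is at most the diameter of $\Delta$.

Let $U=\bigcup_{n\in\mathbb Z}f^n(\Delta)$ be the region accessible from the disc, and let $\tau$ be the uncontrolled return time to $\Delta$. By Kac's formula [26],
$$m_N=\sum_{n=1}^Nn\,\mu\{z\in\Delta:\tau(z)=n\}\ \nearrow\ \mu(U)\qquad(N\to\infty).\tag{13}$$

**Theorem 3.** *Let $f$ be a smooth area-preserving diffeomorphism and let $0<\varepsilon<m_N$. There are a piecewise smooth reset in $\Delta$ and a set $\Sigma\subset U$ of area greater than $m_N-\varepsilon$ with the following properties.*

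*(i) The map $g$ is an area-preserving ergodic bijection of $\Sigma$. Every trajectory that arrives in $\Delta$ stays in $\Sigma$ from then on, and returns to $\Delta$ at intervals of at most $N$ steps.*

*(ii) For normalized area on $\Sigma$, Eq. (1) holds for every open set that meets $\Sigma$. If $\Delta$ contains a fixed point of $f$, Eq. (2) holds as well.*

*(iii) For the map (3), $(p_n-p_0-Vn)/\sqrt n$ has on $\Sigma$ a centered Gaussian limit of variance $2D\ge0$, with $V$ and $D$ given by Eq. (14) below.*

*Conversely, for any reset in $\Delta$, a set $\Sigma'=g(\Sigma')$ whose trajectories visit $\Delta$ at least once in every $N$ consecutive steps has area at most $m_N$.*

*Proof.* The set $\{z\in\Delta:\tau(z)=n\}$ is open up to a null set, because the preimages of $\partial\Delta$ have zero area. From a fine grid we can therefore select $J\ge2$ half-open squares $R_0,\dots,R_{J-1}\subset\Delta$ such that $\tau$ takes a constant value $n_j\le N$ on $R_j$ and $\sum_jn_j\mu(R_j)>m_N-\varepsilon$. Let
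$$\Sigma=\bigcup_j\bigcup_{0\le k<n_j}f^k(R_j).$$
This union is disjoint, and so are the arrival sets $f^{n_j}(R_j)$.

Write a point of $R_j$ as $(j,\xi,\zeta)$, with rescaled coordinates $\xi,\zeta\in[0,1)$. The baker's map
$$\beta(j,\xi,\zeta)=\big(\lfloor J\xi\rfloor,\ J\xi-\lfloor J\xi\rfloor,\ (j+\zeta)/J\big)$$
is an area-preserving bijection of $\bigcup_jR_j$. Put $\Phi=\beta\circ f^{-n_j}$ on $f^{n_j}(R_j)$. On the rest of $\Delta$, let $\Phi$ be an affine contraction into $R_0$. Then $g$ preserves $\Sigma$ and its area, and its return map to $\bigcup_jR_j$ is $\beta$.

Under $\beta$ the labels $j$ are independent and uniformly distributed. The itinerary through the sets $f^k(R_j)$ is therefore a finite irreducible stationary Markov chain. Two points with the same itinerary from time $-n$ to time $n$ are within distance $CJ^{-n/N}$ of each other. So the itinerary determines the point, and (i) follows.

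Every open set that meets $\Sigma$ contains a cylinder set of this chain. In a finite irreducible chain, the waiting time for an admissible word has an exponential tail. This gives (1). If $\Delta$ contains a fixed point, we can include a square with $n_j=1$, which makes the chain aperiodic. Lipschitz functions are approximated exponentially well by functions of finite itineraries, so (2) follows from the exponential mixing of the chain.

For the map (3), an excursion from $R_j$ ends in a copy of $\Delta$ displaced in momentum by $2\pi w_j$, with $w_j\in\mathbb Z$. Up to a bounded error, the change of momentum is thus a sum over independent, identically distributed excursions of bounded length. The central limit theorem for renewal-reward processes gives (iii), with
$$V=\frac{2\pi\sum_jw_j}{\sum_jn_j},\qquad 2D=\frac{\sum_j(2\pi w_j-Vn_j)^2}{\sum_jn_j}.\tag{14}$$
In particular, $D>0$ unless all the ratios $w_j/n_j$ are equal.

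For the converse, a reset does not change the duration of the excursion that starts from a given point of $\Delta$. Every point of $\Sigma'$ is therefore of the form $f^k(z)$, with $z\in\Delta$ and $0\le k<\tau(z)\le N$. The set of all such points has area $m_N$. ∎

Suppose that $f$ has a chaotic sea, meaning an ergodic component of positive area with nonzero Lyapunov exponents. For the map (3) at every large $K$, such a sea exists by Ref. [11] and Pesin theory [27]. By Katok's theorem [28], the support of the sea lies in the closure of the hyperbolic periodic points. Hence, for any prescribed radius, some disc centered at a single such point meets the sea in positive area. By ergodicity, $U$ then contains almost all of the sea. By (13) and Theorem 3, that one disc removes stickiness from all of the sea except a part of arbitrarily small area.

The price of a small control is time. Suppose $f$ has an invariant island $E$ of area $m$, and an area-preserving $g$ differs from $f$ on an area $\varepsilon$. At most an area $n\varepsilon$ of $E$ meets the control in $n$ steps, so
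$$\mu(E\cap g^{-n}E)\ge m-n\varepsilon .$$
The equilibrium value $m^2$ cannot be reached before $n=m(1-m)/\varepsilon$. The constants in Theorems 1 and 2 must therefore depend on $\varepsilon$, and we have not determined their optimal dependence. Our controls also use detailed knowledge of finite pieces of trajectories. They do not certify the particular eighteen-disc rule of Ref. [4]. We leave open whether small amplitude and infinite differentiability can be achieved together.

In conclusion, the suppression of stickiness observed numerically for two parameters and a fixed monitored region can be achieved rigorously for every parameter, with no positive lower limit on the area or the amplitude of the control. A continuous conservative control gives the whole Chirikov-Taylor map exponential recurrences, exponential mixing and normal diffusion, with Gaussian bounds on extreme events. When the islands are to be preserved, one arbitrarily small disc suffices, and Kac's formula gives the supremum of the areas that it can treat with a prescribed bound on recurrence times.

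---

[1] G. M. Zaslavsky, Phys. Rep. **371**, 461 (2002).

[2] J. D. Meiss and E. Ott, Phys. Rev. Lett. **55**, 2741 (1985).

[3] E. G. Altmann and T. Tél, Phys. Rev. Lett. **100**, 174101 (2008).

[4] T. S. Kruger, P. P. Galuzio, T. L. Prado, S. R. Lopes, J. D. Szezech Jr., and R. L. Viana, arXiv:1501.02718.

[5] A. Ray *et al.*, arXiv:2007.08642.

[6] R. M. da Silva, C. Manchein, and M. W. Beims, arXiv:1802.07824.

[7] J. R. Homan and J. D. Meiss, arXiv:2510.01133.

[8] M. Vittot, C. Chandre, G. Ciraolo, and R. Lima, Nonlinearity **18**, 423 (2005).

[9] A. Blumenthal, J. Xue, and L.-S. Young, Ann. Math. **185**, 285 (2017).

[10] Z. Liu and Y. Shi, arXiv:2605.20702.

[11] OpenAI, *Positive Metric Entropy for the Standard Map at Large Parameters*, preprint (2026), github.com/openai/math; see also S. Slijepčević, arXiv:2611.09361.

[12] J. C. Oxtoby and S. M. Ulam, Ann. Math. **42**, 874 (1941).

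[13] P. R. Halmos, *Lectures on Ergodic Theory* (Mathematical Society of Japan, Tokyo, 1956).

[14] S. Alpern and V. S. Prasad, *Typical Dynamics of Volume Preserving Homeomorphisms* (Cambridge University Press, 2000).

[15] J. Myers Hill, R. Sturman, and M. C. T. Wilson, arXiv:2112.05463.

[16] T. M. Elgindi, K. Liss, and J. C. Mattingly, arXiv:2304.05374.

[17] M. F. Demers and C. Liverani, Trans. Amer. Math. Soc. **360**, 4777 (2008).

[18] G. Keller and C. Liverani, Ann. Scuola Norm. Sup. Pisa **28**, 141 (1999).

[19] H. Hennion and L. Hervé, *Limit Theorems for Markov Chains and Stochastic Properties of Dynamical Systems by Quasi-Compactness* (Springer, Berlin, 2001).

[20] D. V. Anosov and A. B. Katok, Trans. Moscow Math. Soc. **23**, 1 (1970).

[21] M. W. Hirsch, *Differential Topology* (Springer, New York, 1976), Chap. 8.

[22] J. Moser, Trans. Amer. Math. Soc. **120**, 286 (1965).

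[23] D. McDuff and D. Salamon, *Introduction to Symplectic Topology*, 3rd ed. (Oxford University Press, 2017).

[24] P. Berger and D. Turaev, arXiv:2210.14710, main theorem and its first corollary.

[25] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms* (Springer, Berlin, 1975).

[26] M. Kac, Bull. Amer. Math. Soc. **53**, 1002 (1947).

[27] Ya. B. Pesin, Russian Math. Surveys **32**(4), 55 (1977).

[28] A. Katok, Publ. Math. IHÉS **51**, 137 (1980).
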